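\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\fL}{\mathfrak L}
\newcommand{\hS}{\widehat S}
\newcommand{\Hd}{H_{\mathit{diff}}}
\newcommand{\Map}{\mathit{Map}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf TRANSGRESSION AND THE DIFFERENTIABLE COHOMOLOGY\\ OF GAUGE GROUPS}
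\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

For a Lie group $\Gamma$ and an abelian Lie group $A$, Brylinski \cite{Br} defines $\Hd^n(\Gamma,A)$ as the cohomology of the simplicial manifold $B\Gamma$ with coefficients in the sheaves of smooth $A$-valued functions. We are concerned with the gauge group $\cG=\Map(X,G)$, where $G$ is a compact connected Lie group and $X$ is a closed manifold. The main construction of \cite{Br} (Theorem 5.1 there) transgresses a class $\kappa\in H^{2p}(BG,\Z)$ over an oriented $X$ of dimension $k\le p$. The result is a class of weight $p-k$ in the smooth Deligne cohomology of $B\cG$, and for $k<p$ it yields a class in $\Hd^{2p-k-1}(\cG,\C^*)$. This leaves two questions: whether the weight is the best possible, and whether there are any other classes.

We answer the first question for every $G$ and $X$. Suppose that $\kappa$ is rationally indecomposable and that $z\in H_k(X,\Z)$ is not torsion, with $k<2p$. Then the transgression of $\kappa$ over $z$ lifts to Deligne cohomology of weight $j\ge1$ if and only if $j\le p-k$ (Corollary \ref{weight}). For $k\ge p$ it gives instead a non-zero class in $\Hd^{2p-k}(\cG,\C)$. The proof is an averaging argument over an orthogonal group. It also determines exactly which cohomology classes of the identity component of $\cG$ contain a left-invariant form (Theorem \ref{image}). This makes precise a remark of Quillen reported in \cite[\S4.6]{PS}, that the transgressed generators do so for $k<p$ and in general do not otherwise.

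For the second question we transgress over currents as well as cycles, and obtain a homomorphism
$$\tau:\cM\longrightarrow \Hd^*(\cG,\C)$$
from an explicit completed free algebra. It is always injective on generators. For $G=U(N)$ or $SU(N)$ and every $X$, it is bijective in degrees $\le N$, and there is a similar range for the other classical groups (Theorem \ref{stable}). This computes $\Hd^n(\cG,\C^*)$ for $n<N$. For loop groups $\tau$ is bijective in all degrees.

One would like $\tau$ to be surjective in general, but this is false. If $G$ is simple and $\dim X\ge2$, there are classes which do not come from transgression, except possibly when $G$ has rank one and $\dim X\le3$ (Theorem \ref{exotic}). The reason is algebraic. Feigin \cite{Fe} conjectured that, for a smooth commutative algebra $R$, the cohomology of $\g\otimes R$ is generated by classes coming from cyclic homology. Teleman \cite{Te} showed that such classes need not generate freely, and left Feigin's conjecture open even for $R=\C[u,v]$; it is still recorded as open in \cite{Ch}. We disprove it for $R=\C[u,v]$ and every simple $\g$ of rank at least two (Theorem \ref{feigin}).

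Central extensions of gauge groups were studied by Maier and Neeb \cite{MN}. Conjecture 4.2 of \cite{Br} was proved by Suzuki \cite{Su}; we use none of the conjectures of \cite{Br}. The van Est argument of \S1 follows a classical pattern \cite{vE}, \cite{Be}, and Nariman \cite{Na} has recently given a version for diffeomorphism groups. The Lie algebra computation in \S3 is the theorem of Loday--Quillen \cite{LQ}, Tsygan \cite{Ts} and Loday--Procesi \cite{LP}, whose continuous version for $\mathfrak{gl}_\infty$ is in \cite{Fe} and \cite{Mi}. We go through it because we need particular cocycles at finite rank. The idea in \S4 of evaluating an Euler characteristic at a complex parameter comes from work on black hole entropy \cite{CKKN}. Classes not coming from cyclic homology were found for a superalgebra with three odd variables by Chang and Lin \cite{CL}, \cite{Ch}, and our rank one statement is an even counterpart of theirs. The related algebra $\mathfrak{sl}_2[u,v]/(v^2)$ is treated by Khan \cite{Kh}.

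We do not obtain a description of $\Hd^*(\cG,\C)$ in all degrees when $\dim X\ge2$. Two specific questions which remain are stated at the end.

\section{Transgression and the van Est complex.}

Let $\cG_0$ be the identity component of $\cG$, and let $\fL=\Map(X,\g)$ be its Lie algebra. Coefficients are complex unless indicated, cochains of $\fL$ are continuous, and a prime denotes the continuous dual. We suppress Tate twists, and signs which depend only on degrees.

Choose homogeneous generators $P_1,\dots,P_r$ of the invariant polynomials on $\g$, of degrees $p_i$. Let $\kappa_i\in H^{2p_i}(BG)$ and $\omega_i\in H^{2p_i-1}(G)$ be the corresponding classes. For $z\in H_k(X)$, the evaluation maps $B\cG\times X\to BG$ and $\cG_0\times X\to G$ give slant products
$$w_{i,z}=ev^*\kappa_i/z\in H^{2p_i-k}(B\cG),\qquad y_{i,z}=ev^*\omega_i/z\in H^{2p_i-k-1}(\cG_0).$$
Let $z$ run through a basis, represented by smooth cycles, and keep only the classes of positive degree. Since $BG$ is rationally a product of Eilenberg--MacLane spaces, Thom's description of function spaces \cite{Th}, \cite[\S2]{AB} gives the following facts. The $w_{i,z}$ freely generate $H^*(B\cG)$. The $y_{i,z}$ are primitive and freely generate $H^*(\cG_0)$. The group $\pi_0\cG$ is finitely generated nilpotent, and its cohomology is the exterior algebra on the $w_{i,z}$ of degree one.

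Let $W^-$ be the span of the $w_{i,z}$ with $k<p_i$, and $W^+$ the span of those with $k\ge p_i$. Let $\Lambda^-\subseteq H^*(\cG_0)$ be the subalgebra generated by the $y_{i,z}$ with $k<p_i$.

We use Dupont's simplicial forms \cite{Du}. Let $\Gamma$ be $\cG$, $\cG_0$ or a finite-dimensional Lie group. Let $M$ be a point, or $\Gamma$ with the action by left translations. An element of $A(\Gamma,M)$ is a sequence of forms $\alpha_n(g_0,\dots,g_n)$ on $\Delta^n\times M$, depending smoothly and equivariantly on $(g_0,\dots,g_n)\in\Gamma^{n+1}$, such that $\alpha_n$ restricts to $\alpha_{n-1}(\dots,\widehat{g_j},\dots)$ on the $j$-th face. This is a commutative differential graded algebra for the exterior derivative $D$ of $\Delta^n\times M$. Integration over simplices is a homotopy equivalence onto the double complex of smooth group cochains $C^a(\Gamma,\Omega^q(M))$. Indeed Dupont's inverse and homotopies involve only the simplex variables, so they apply here and commute with the differential of $M$.

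Hence $A(\Gamma)=A(\Gamma,pt)$ computes $\Hd^*(\Gamma,\C)$, by \cite[Prop.~1.3]{Br}. For $M=\Gamma$, the group cochains are contracted by inserting the point of $M$ as a new first variable. So the inclusion of left-invariant forms $C^*(\mathrm{Lie}\,\Gamma)\to A(\Gamma,\Gamma)$ is a quasi-isomorphism. The inclusion $A(\Gamma)\to A(\Gamma,\Gamma)$ then induces the {\it derivative} $\Hd^*(\Gamma,\C)\to H^*(\mathrm{Lie}\,\Gamma)$, which is natural in $\Gamma$. There is also a {\it restriction} $A(\Gamma,\Gamma)\to\Omega^*(\Gamma)$, $\alpha\mapsto\alpha_0(1)$. It is the identity on invariant forms and kills $A(\Gamma)$ in positive degrees.

On the manifold $\Delta^n\times\cG\times X$, with points $(t,h,x)$, consider the connection form
$$\theta=\sum_j t_j\,u_j^{-1}du_j=\vartheta+a,\qquad u_j=g_j(x)^{-1}h(x).$$
Here $\vartheta$ is the Maurer--Cartan form of $\cG$ and $a$ is a $1$-form along $X$. Let $F_s$ be the curvature of $\vartheta+sa$, and put
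$$\Phi_i=P_i(F_1),\qquad \beta_i=P_i(F_0),\qquad T_i=p_i\int_0^1P_i(a,F_s,\dots,F_s)\,ds .$$
We regard these as elements of $A(\cG,\cG)$ with values in $\Omega^*(X)$. Since $\vartheta$ is flat along $\Delta^n\times\cG$, every term of $F_s$ contains a differential along $X$. {\it Thus $\Phi_i$, $\beta_i$ and $T_i$ take values in $\Omega^{\ge p_i}(X)$.} Let $CS_i$ be the Chern--Simons form of $P_i$, and put $\mathbf d=D+d_X$. The usual identities read
\begin{equation}\label{cs}
\mathbf d\,CS_i(\theta)=\Phi_i,\qquad \mathbf d\,CS_i(\vartheta)=\beta_i,\qquad CS_i(\theta)-CS_i(\vartheta)=T_i+\mathbf d(\cdots).
\end{equation}

The connection $\theta$ is the gauge transform by $h$ of $\sum t_j\,g_jd_Xg_j^{-1}$. So $\Phi_i$ does not involve $h$, and belongs to $A(\cG)$. It is obtained from Dupont's Chern--Weil form on $B\cG\times X$ by discarding the differentials along the copies of $\cG$. Therefore $\int_z\Phi_i$ represents the image of $w_{i,z}$ in $\Hd^*(\cG,\C)$, and it vanishes for $k<p_i$. The restriction of $\int_zCS_i(\theta)$ to $\cG_0$ represents $y_{i,z}$. Finally $F_0=d_X\vartheta$, so $\beta_i$ is a non-zero multiple of the Lie algebra cocycle
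$$(\xi_1,\dots,\xi_{p_i})\longmapsto P_i(d\xi_1,\dots,d\xi_{p_i})\in d\Omega^{p_i-1}(X).$$

For a graded Fr\'echet space $V$, let $\hS(V')$ be the graded-commutative algebra of continuous graded-symmetric multilinear forms on $V$. Fix a metric on $X$. Let $b_i$ be the component of $\Phi_i$ in $\Omega^{p_i}(X)$, followed by the Hodge projection onto exact forms. This is a cocycle, because $\Phi_i$ has no component in $\Omega^{p_i-1}(X)$. Put $b=\sum b_i$ and $\beta=\sum\beta_i$.

\begin{definition}
Let $E=\bigoplus_i d\Omega^{p_i-1}(X)$, with the $i$-th summand in degree $p_i$, and let $\cM=S(W^+)\otimes\hS(E')$. Define algebra homomorphisms
\begin{align*}
\tau&:\cM\to\Hd^*(\cG,\C),& w_{i,z}&\mapsto\textstyle\int_z\Phi_i,&\lambda&\mapsto\lambda(b,\dots,b),\\
\tau_\fL&:\Lambda^-\otimes\hS(E')\to H^*(\fL),& y_{i,z}&\mapsto\textstyle\int_zCS_i(\vartheta),&\lambda&\mapsto\lambda(\beta,\dots,\beta).
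\end{align*}
\end{definition}

The generators of $\cM$ of degree $p_i$ attached to $P_i$ form the dual of the space of closed $p_i$-forms. If such a generator is the restriction of a current $c$, its image is the class of $c(\Phi_i)$. Indeed a current which vanishes on closed forms is a boundary, and gives a coboundary.

By (\ref{cs}), the following hold in $A(\cG,\cG)$:
\begin{equation}\label{comp}
b_i-\beta_i\ \text{ is exact},\qquad \int_zCS_i(\theta)-\int_zCS_i(\vartheta)\ \text{ is exact for }k<p_i.
\end{equation}
Thus the derivative of $\tau$ agrees with $\tau_\fL$ on $\hS(E')$. It kills $W^+$, by the first identity in (\ref{cs}).

\begin{lemma}\label{gen}
The map $\tau_\fL$ is injective on the span of $E'$ and the generators of $\Lambda^-$.
\end{lemma}

\begin{proof}
By (\ref{comp}), the composite of $\tau_\fL$ with $H^*(\fL)\to H^*(\cG_0)$ is the identity on $\Lambda^-$ and kills $E'$. So it suffices to treat $E'$. Suppose that $\sum_{p_i=p}\lambda_i(\beta_i)$ is a coboundary. It then vanishes on the abelian subalgebra $\xi\otimes C^\infty(X)$, for each $\xi\in\g$. That is, $\sum P_i(\xi)\,\lambda_i(df_1\wedge\dots\wedge df_p)=0$. The $P_i$ are linearly independent and these forms span $d\Omega^{p-1}(X)$. Hence all $\lambda_i$ vanish.
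\end{proof}

\begin{lemma}\label{hirsch}
Give $A(\cG_0)\otimes H^*(\cG_0)$ the differential for which $Dy_{i,z}=\int_z\Phi_i$. Then $y_{i,z}\mapsto\int_zCS_i(\theta)$ defines a quasi-isomorphism of $A(\cG_0)$-algebras
$$A(\cG_0)\otimes H^*(\cG_0)\longrightarrow A(\cG_0,\cG_0).$$
\end{lemma}

\begin{proof}
Filter both sides by the degree along the simplices. On the left, the spectral sequence has $E_2=\Hd^*(\cG_0,\C)\otimes H^*(\cG_0)$.

We claim that the complex of forms on $\cG_0$ depending smoothly on a parameter in a manifold $S$ has cohomology $C^\infty(S)\otimes H^*(\cG_0)$. Cover $\cG_0$ by the sets $\{h:\operatorname{dist}(h(x),g(x))<\eta\text{ for all }x\}$, where $\eta$ is less than the convexity radius of a bi-invariant metric. Their non-empty finite intersections are smoothly contractible along pointwise geodesics. The manifold $\cG_0$ has smooth partitions of unity \cite[\S\S16, 42]{KM}. So the \v Cech--de Rham argument identifies the cohomology in question with that of the nerve, with coefficients in the vector space $C^\infty(S)$. The claim follows, as the Betti numbers of $\cG_0$ are finite.

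Take $S=\cG_0^a$. Translations act trivially on $H^*(\cG_0)$, so the right side has the same $E_2$ term as the left. The image of $y\in H^*(\cG_0)$ restricts on each slice $\{t\}\times\cG_0$ to a closed form of class $y$. Hence the map on $E_2$ is the identity.
\end{proof}

\begin{proposition}\label{vanest}
If $\tau_\fL$ is bijective in degrees $\le n$, then so is $\tau$.
\end{proposition}

\begin{proof}
Let $\cM_0$ be obtained from $\cM$ by omitting the generators of $W^+$ of degree one. The cocycles above define a map $\tau_0:\cM_0\to A(\cG_0)$. Write $\Lambda=H^*(\cG_0)$. Give $\cM_0\otimes\Lambda$ the differential with $Dy_{i,z}=w_{i,z}$ for $k\ge p_i$ and $Dy_{i,z}=0$ for $k<p_i$. This is a Koszul complex with cohomology $\Lambda^-\otimes\hS(E')$. By Lemma \ref{hirsch} and (\ref{comp}), the map $\tau_0\otimes1$ induces $\tau_\fL$ in cohomology.

Let $Q$ be the cone of $\tau_0$, so that $Q\otimes\Lambda$ is the cone of $\tau_0\otimes1$. Filtering by the degree in $\Lambda$, we see that if $Q$ has no cohomology below degree $q$, then $H^q(Q)\to H^q(Q\otimes\Lambda)$ is bijective. The hypothesis says that $H^q(Q\otimes\Lambda)=0$ for $q<n$ and that $H^n(Q\otimes\Lambda)\to H^{n+1}(\cM_0\otimes\Lambda)$ is injective. It follows that $H^q(Q)=0$ for $q<n$ and that $H^n(Q)\to\cM_0^{n+1}$ is injective. So $\tau_0$ is bijective on cohomology in degrees $\le n$.

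Now use the Hochschild--Serre spectral sequence of the open normal subgroup $\cG_0$,
$$E_2^{a,q}=H^a(\pi_0\cG,\Hd^q(\cG_0,\C))\Rightarrow\Hd^{a+q}(\cG,\C).$$
For $q\le n$, every class in $\Hd^q(\cG_0,\C)$ extends to $\cG$ by means of $\tau$. Since $\pi_0\cG$ is finitely generated nilpotent, these rows are $H^*(\pi_0\cG)\otimes\cM_0^q$, and they consist of permanent cycles. As $\cM=H^*(\pi_0\cG)\otimes\cM_0$, the result follows.
\end{proof}

\section{Invariant forms and the weight of the transgressed classes.}

Fix $p$ and $k$ with $p\le k\le2p-2$, and put $m=2p-1-k$. Then $1\le m<k$. Let $\rho\in\pi_{2p-1}(G)$ and $u\in H^k(X,\Z)$. We attach to these data a spherical class $\sigma\in H_m(\cG_0)$.

Choose $e\in\{0,1\}$ so that $\ell=k+e$ is odd, and write $T^e$ for the torus of dimension $e$. A non-zero multiple of any class of odd degree $\ell$ on a finite complex is pulled back from $S^\ell$ \cite{Se}. Apply this to $X$ or to its suspension. We get a smooth map $f:T^e\times X\to S^\ell$ which pulls back the generator to a non-zero multiple of $[T^e]\times u$, and which sends $\{1\}\times X$ to the base point if $e=1$. Represent $\rho$ by a smooth map $T^{m-e}\times S^\ell\to G$ which factors through $S^{m-e}\wedge S^\ell=S^{2p-1}$. For $\gamma\in O(\ell+1)$ define
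$$\sigma_\gamma:T^{m-e}\times T^e\to\cG_0,\qquad \sigma_\gamma(s,t)(x)=\rho(s,\gamma f(t,x)).$$

If $\gamma$ fixes the base point, then $\sigma_\gamma$ factors through $S^m$. Its class then kills decomposables, and it pairs with $y_{i,z}$ to give a fixed non-zero multiple of $\det\gamma\cdot\langle\omega_i,\rho\rangle\langle u,z\rangle$. Put $\sigma=[\sigma_1]$. Each component of $O(\ell+1)$ contains an element fixing the base point, so
\begin{equation}\label{det}
[\sigma_\gamma]=\det\gamma\cdot\sigma\qquad\text{for all }\gamma\in O(\ell+1).
\end{equation}
The homotopy groups of $G$ are rationally dual to the span of the $\omega_i$. Thus the classes $\sigma$, for all choices of the data, kill the generators of $\Lambda^-$ and span the dual of the remaining generators.

\begin{lemma}\label{reflect}
Every closed left-invariant $m$-form $\alpha$ on $\cG_0$ has period zero on $\sigma$.
\end{lemma}

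\begin{proof}
By the kernel theorem, $\alpha$ is a continuous linear form on $C^\infty(X^m,\g^{\otimes m})$. Let $\xi^\gamma_1,\dots,\xi^\gamma_m\in\fL$ be the left logarithmic derivatives of $\sigma_\gamma$ in the $m$ coordinates of the torus, with $t$ last. By (\ref{det}),
$$\langle\alpha,\sigma\rangle=\int_{T^m}\alpha\Bigl(\int_{O(\ell+1)}\det\gamma\cdot\xi_1^\gamma\otimes\dots\otimes\xi_m^\gamma\,d\gamma\Bigr).$$
Fix $(s,t)$ and a point $(x_1,\dots,x_m)$ of $X^m$. The tensor $\xi_1^\gamma(x_1)\otimes\dots\otimes\xi^\gamma_m(x_m)$ depends on $\gamma$ only through its values on the vectors $f(t,x_1),\dots,f(t,x_m)$ and, if $e=1$, on $\partial_tf(t,x_m)$. These are $m+e\le\ell$ vectors in $\R^{\ell+1}$, so some reflection fixes all of them. Multiplying $\gamma$ on the right by this reflection preserves the tensor and changes the sign of $\det\gamma$. Hence the inner integral vanishes at every point of $X^m$.
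\end{proof}

\begin{theorem}\label{image}
For every $G$ and $X$, the image of $H^*(\fL)\to H^*(\cG_0)$ is $\Lambda^-$.
\end{theorem}

\begin{proof}
The image contains $\Lambda^-$, by means of $\tau_\fL$. Let $\alpha$ be a closed left-invariant form and $c$ a smooth cycle in $\cG_0$. Pull back $\alpha$ by $(h,h')\mapsto hh'$ and integrate over $h'\in c$. The result is again closed and left-invariant. So by Lemma \ref{reflect}, $\alpha$ vanishes on all the Pontryagin products $\sigma\cdot c$. The transpose of multiplication by the primitive class $\sigma$ is the derivation of $H^*(\cG_0)$ which sends each generator $y$ to $\langle y,\sigma\rangle$. Thus all partial derivatives of $[\alpha]$ with respect to the $y_{i,z}$ with $k\ge p_i$ vanish, and $[\alpha]\in\Lambda^-$.
\end{proof}

Let $F^jH^m(B\cG)$ consist of the classes represented, in the de Rham double complex of the simplicial manifold $B\cG$, by forms of degree $\ge j$. In particular $F^1$ is the kernel of $H^*(B\cG)\to\Hd^*(\cG,\C)$. The smooth Deligne complex $\Z(j)^\infty_D$ is an extension of $\Z$ by $\Omega^{<j}[-1]$. So an integral class lifts to $H^m(B\cG,\Z(j)_D^\infty)$ if and only if its complex image lies in $F^j$. For $j=1$ this Deligne cohomology group is $\Hd^{m-1}(\cG,\C^*)$.

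The existence part of Brylinski's theorem amounts to the inclusion
\begin{equation}\label{exist}
ev^*\kappa/z\in F^{p-k}\qquad(\kappa\in H^{2p}(BG),\ z\in H_k(X)).
\end{equation}
It holds because every term of the curvature of Dupont's connection contains a differential along $X$ or along a copy of $\cG$. We now prove the converse.

\begin{theorem}\label{hodge}
Let $m,j\ge1$ and $k_i=2p_i-m$. Suppose that $F^jH^m(B\cG)$ contains a class
$$v=\sum_iw_{i,z_i}+\text{decomposables},\qquad z_i\in H_{k_i}(X).$$
Then $z_i=0$ for every $i$ with $p_i-k_i<j$.
\end{theorem}

\begin{proof}
First let $j=1$. For $m=1$ the map $H^1(B\cG)\to\Hd^1(\cG,\C)$ is injective, as it is the inclusion of locally constant homomorphisms in smooth ones. Let $m\ge2$ and restrict to $\cG_0$, where the generators of degree one vanish. Write $v$ as a polynomial in the other generators. Let $\widetilde v\in A(\cG_0)$ be the same polynomial in the $\int_z\Phi_i$. By hypothesis $\widetilde v=Dc$ with $c\in A(\cG_0)$. In each monomial of $\widetilde v$, replace the first factor $\int_z\Phi_i$ by $\int_zCS_i(\theta)$. This gives $\eta\in A(\cG_0,\cG_0)$ with $D\eta=\widetilde v$. The cocycle $\eta-c$ restricts on $\cG_0$ to a form of class $\sum y_{i,z_i}$. It is also cohomologous to a left-invariant form. By Theorem \ref{image}, $z_i=0$ whenever $k_i\ge p_i$.

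In general, fix $i$ with $p_i-k_i<j$ and put $e=\max(0,p_i-k_i)$, so that $e<j$ and $e<m$. Pull back $v$ by the evaluation map
$$B\Map(X\times T^e,G)\times T^e\to B\cG$$
and integrate over $T^e$. This lowers the degree of forms by $e$, so the result lies in $F^1$. The pull-back of a generator has no component of degree zero in the first factor, because the bundle is trivial over the base point. Hence decomposables go to decomposables, while $w_{i,z}$ goes to $w_{i,z\times[T^e]}$. Since $k_i+e\ge p_i$, the case $j=1$ for $X\times T^e$ gives $z_i\times[T^e]=0$. So $z_i=0$.
\end{proof}

\begin{corollary}\label{weight}
Let $\kappa\in H^{2p}(BG,\Z)$ be rationally indecomposable, and let $z\in H_k(X,\Z)$ be non-torsion, with $k<2p$. For $j\ge1$, the class $ev^*\kappa/z$ lifts to $H^{2p-k}(B\cG,\Z(j)^\infty_D)$ if and only if $j\le p-k$. In particular it comes from $\Hd^{2p-k-1}(\cG,\C^*)$ if and only if $k<p$, and then every lift has infinite order.
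\end{corollary}

\begin{proof}
Modulo decomposables, $ev^*\kappa/z$ is a non-zero combination of the $w_{i,z}$ with $p_i=p$. Apply (\ref{exist}) and Theorem \ref{hodge}.
\end{proof}

\begin{corollary}
For every $G$ and $X$, the map $\tau$ is injective on $W^+\oplus E'$.
\end{corollary}

\begin{proof}
For an element of the kernel, the component in $E'$ vanishes by Lemma \ref{gen}, applied to the derivative. The component in $W^+$ then vanishes by Theorem \ref{hodge}.
\end{proof}

\section{Classical groups and loop groups.}

Let $R=C^\infty(X,\C)$. Let $K_n$ be the quotient of $R^{\widehat\otimes n}$ by the signed cyclic permutation, for $n\ge1$. With the Hochschild differential this is Connes' complex, shifted by one. We use Connes' theorem \cite[Part II, Theorem 46]{Co}:
\begin{equation}\label{connes}
H^n(K')=Z_{n-1}\oplus H_{n-3}(X)\oplus H_{n-5}(X)\oplus\cdots .
\end{equation}
Here $Z_{n-1}$ is the space of closed currents of dimension $n-1$, and $c\in Z_{n-1}$ corresponds to the cocycle $c(f_1\,df_2\wedge\dots\wedge df_n)$.

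To $\phi\in K_n'$ one attaches the cochain on $\mathfrak{gl}_N(R)$ obtained by skew-symmetrizing $\tr(M_1\cdots M_n)\,\phi(f_1,\dots,f_n)$. This extends to a map of differential graded algebras \cite{LQ}
$$\Tr:\hS(K')\longrightarrow C^*(\mathfrak{gl}_N(R)).$$
Let $V$ be the sum over all $p\ge1$ of $d\Omega^{p-1}(X)$, placed in degree $p$, and of the $H^k(X)$ with $k<p$, placed in degree $2p-1-k$. For $P=\tr\xi^p$, the cocycles $\beta$ and $\int_zCS(\vartheta)$ involve a single trace. They therefore define a continuous chain map $\varphi:K\to V$, independent of $N$, where $V$ has zero differential.

\begin{lemma}\label{kunneth}
The map $\hS(V')\to\hS(K')$ induced by $\varphi$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Lemma \ref{gen} for $U(N)$, with $N\ge n$, shows that $V_n'\to H^n(K')$ is injective. It maps the dual of $d\Omega^{n-1}(X)$ onto the space of boundaries in $Z_{n-1}$. By (\ref{connes}), the codimension of this space in $H^n(K')$ is the dimension of $H_{n-1}(X)\oplus H_{n-3}(X)\oplus\cdots$. This is also the dimension of the rest of $V'_n$. So the transpose of $\varphi$ is a quasi-isomorphism.

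By the closed range theorem, a complex of Fr\'echet spaces is exact if and only if its dual is exact. Thus the cone of $\varphi$ is exact. The completed tensor product with a nuclear Fr\'echet space preserves exactness \cite{Gr}. Hence each $\varphi^{\widehat\otimes j}$ is a quasi-isomorphism, and so is its transpose. Now take invariants of the symmetric groups.
\end{proof}

For a classical Lie algebra we take as the $P_i$ the traces of powers in the defining representation, together with the Pfaffian for $\mathfrak{so}(2r)$.

\begin{theorem}\label{stable}
Put $n_0=N$ if $\g$ is $\mathfrak u(N)$ or $\mathfrak{su}(N)$. Put $n_0=r-1$ if $\g$ is $\mathfrak{sp}(r)$, $\mathfrak{so}(2r)$ or $\mathfrak{so}(2r+1)$. Then for every closed manifold $X$, the map $\tau:\cM\to\Hd^*(\cG,\C)$ is bijective in degrees $\le n_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{vanest} it suffices to treat $\tau_\fL$. By averaging, we may restrict to cochains invariant under the constant subgroup $G$.

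Let $\g=\mathfrak u(N)$. The part of $V$ with $p>N$ lies in degrees $>N$. So in degrees $\le N$, the map $\tau_\fL$ is the composite of the isomorphism of Lemma \ref{kunneth} with $\Tr$. The invariant $n$-linear forms on $\mathfrak{gl}_N$ are spanned by the products of traces $\tr_\pi$, $\pi\in S_n$. These are independent for $n\le N$, and for $n=N+1$ the only relation is $\sum\operatorname{sgn}(\pi)\tr_\pi=0$. Hence $\Tr$ maps onto the invariant cochains and is bijective in degrees $\le N$. Its kernel in degree $N+1$ consists of the elements $\sum\operatorname{sgn}(\pi)\tr_\pi\otimes\mu$, with $\mu$ an alternating form on $R$.

It remains to see that such an element is zero if it is a coboundary. Map it to $C^*(\mathfrak{gl}_{N+1}(R))$ and evaluate on the elements $e_{jj}f_j$, $1\le j\le N+1$. The value is $\mu(f_1,\dots,f_{N+1})$. But a coboundary vanishes on commuting elements, so $\mu=0$. Thus $\Tr$ is bijective on cohomology in degrees $\le N$.

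Let $\g=\mathfrak{su}(N)$. This is a direct factor of $\mathfrak u(N)$, so surjectivity follows by restriction. As $R$ is commutative, $K=K_1\oplus K_{\ge2}$, and $K_1$ corresponds to the part $p=1$ of $V$. For $n\le N$, the $\tr_\pi$ with $\pi$ free of fixed points form a basis of the invariant $n$-linear forms on $\mathfrak{sl}_N$. So $\hS(K'_{\ge2})\to C^*(\fL)^G$ is bijective in degrees $\le N$, which gives injectivity.

In the other cases, the automorphism $\xi\mapsto-{}^t\xi$ induces an involution of $K$. It acts by $(-1)^p$ on the corresponding part of $V$, and we let $K_+$ be its fixed subcomplex. By the fundamental theorems of invariant theory (see \cite{LP}), $\Tr$ identifies $\hS(K_+')$ in degrees $\le r$ with the cochains invariant under the full symplectic or orthogonal group. These are all the $G$-invariant cochains except for $\mathfrak{so}(2r)$, where there is a complementary subcomplex, which vanishes in degrees $<r$. The result follows from the fixed part of Lemma \ref{kunneth}.
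\end{proof}

\begin{corollary}
In the situation of Theorem \ref{stable}, let $1\le n<n_0$. There is a split exact sequence
$$0\to\cM^n/\operatorname{im}H^n(B\cG,\Z)\to\Hd^n(\cG,\C^*)\to L^{n+1}\to0,$$
where $L^{n+1}$ consists of the classes in $H^{n+1}(B\cG,\Z)$ whose complex image lies in the ideal generated by $W^-$.
\end{corollary}

\begin{proof}
In degrees $\le n_0$, the map $H^*(B\cG)\to\Hd^*(\cG,\C)$ is the projection onto $S(W^+)\subseteq\cM$. Apply the exponential exact sequence. The result splits because the group on the left is divisible.
\end{proof}

For example, let $X$ be a closed oriented surface and $G=SU(N)$. In degrees $\le N$, the group $\Hd^n(\cG,\C)$ vanishes for $n$ odd, and for $n=2j$ it is the space of symmetric distributions on $X^j$.

For loop groups the Lie algebra cohomology is known in all degrees, and we record the consequence.

\begin{proposition}\label{loop}
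Let $G$ be simply connected and $LG=\Map(S^1,G)$. For $n\ge1$ we have $\Hd^n(LG,\C)=0$ and $\Hd^n(LG,\C^*)\simeq H^{n+1}(BLG,\Z)$.
\end{proposition}

\begin{proof}
All $p_i$ are at least $2$, so $\cM=\C$ and $\Lambda^-=H^*(LG)$. The map $H^*(L\g)\to H^*(LG)$ is an isomorphism \cite[\S\S4.6, 14.6]{PS}, and $\tau_\fL$ is a right inverse to it. Apply Proposition \ref{vanest} and the exponential exact sequence.
\end{proof}

\section{Cohomology classes which do not come from transgression.}

In this section $\g$ is simple of dimension $d$, with adjoint character $\chi$. Let $\nu$ be $2$ or $4$, and write $\g[u]=\g\otimes\R[u_1,\dots,u_\nu]$. The relative cochains of the pair $(\g[u],\g)$ are graded by the polynomial degree, which we call the weight, and each weight space is finite-dimensional. Let $\cH=\bigoplus\cH^m_w$ be the cohomology of the direct sum of the weight spaces. The coefficients of the polynomial $2$-form $\langle d\xi,d\eta\rangle$, formed with the Killing form, are cocycles of degree $2$. Let $\mathcal T\subseteq\cH$ be the subalgebra which they generate.

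Put $I(q)=\sum(-1)^m\dim\cH^m_w\,q^w$. Computing this Euler characteristic on cochains gives, for $\Re t>0$,
\begin{equation}\label{molien}
I(e^{-t})=\int_G\exp\Bigl(-\sum_{n\ge1}\frac{a(nt)}n\,\chi(g^n)\Bigr)dg,\qquad a(x)=(1-e^{-x})^{-\nu}-1 .
\end{equation}
Here we may take $G$ to be the adjoint group.

\begin{lemma}\label{growth}
Let $\phi=\pi/(\nu+1)$ and $t=\epsilon e^{i\phi}$. As $\epsilon\to0^+$,
$$\epsilon^\nu\log|I(e^{-t})|\longrightarrow d\,\zeta(\nu+1)\cos\phi .$$
\end{lemma}

\begin{proof}
On the ray $\arg x=\phi$ we have $x^{-\nu}=-e^{i\phi}|x|^{-\nu}$. Also $a(x)=x^{-\nu}+O(|x|^{1-\nu})$ near $0$, and $a$ decays exponentially at infinity. Fix $\delta>0$ such that $\Re a(x)\le-\frac14|x|^{-\nu}$ on the ray for $|x|\le\delta$. Put $N(g)=d-\chi(g)$. Then
$$I(e^{-t})=\exp\Bigl(-d\sum_n\frac{a(nt)}n\Bigr)\int_Ge^{\psi(g)}dg,\qquad\psi(g)=\sum_n\frac{a(nt)}nN(g^n).$$
The first factor has the asserted growth, by dominated convergence. We must show that the oscillating integral does not cancel it.

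Normalize the invariant norm on $\g$ so that $N(\exp Z)=|Z|^2+O(|Z|^4)$. Then $0\le N(\exp Z)\le\min(2d,|Z|^2)$, and $N$ vanishes only at $1$. Write $\psi=\psi_1+\psi_2$, where $\psi_1$ is the sum over $n\le\delta/\epsilon$. Every term of $\psi_1$ has non-positive real part. The exponential decay of $a$ gives
$$|\psi_2(\exp Z)|\le C\min(1,|Z|^2\epsilon^{-2}).$$
Here and below, $c$ and $C$ denote positive constants independent of $\epsilon$. Outside the set $\exp\{|Z|\le\sqrt\epsilon\}$, the term $n=1$ shows that $\Re\psi\le C-c\,\epsilon^{1-\nu}$.

Inside this set, put
$$L=\sum_{n\le\delta/\epsilon}n^{1-\nu},\qquad \mu^2=\epsilon^\nu/L,\qquad Z=\mu Y.$$
We have $L\sim\log(1/\epsilon)$ for $\nu=2$ and $L\to\zeta(3)$ for $\nu=4$. In both cases $\mu/\epsilon\to0$. For $n\le c/\sqrt\epsilon$ we have $N(\exp nZ)\ge\frac12n^2|Z|^2$, and the sum of $n^{1-\nu}$ over this range is comparable to $L$. Hence $\Re\psi\le C-c|Y|^2$.

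Now fix $Y$. Then $\psi_2\to0$, and $n|Z|\to0$ uniformly for $n\le\delta/\epsilon$. Therefore
$$\psi_1=(1+o(1))\,t^{-\nu}L|Z|^2+O\Bigl(|Z|^2\epsilon^{1-\nu}\sum_{n\le\delta/\epsilon}n^{2-\nu}\Bigr)\longrightarrow-e^{i\phi}|Y|^2 .$$
By dominated convergence, $\mu^{-d}\int_Ge^\psi dg$ tends to a positive multiple of $\int_\g\exp(-e^{i\phi}|Y|^2)\,dY$. This Gaussian integral is not zero. So $\log|\int_Ge^\psi dg|=O(\log(1/\epsilon))$, which proves the lemma.
\end{proof}

\begin{theorem}\label{feigin}
Suppose that $\nu=2$ and $\g$ has rank at least two, or that $\nu=4$ and $\g$ has rank one. Then $\mathcal T\ne\cH$.
\end{theorem}

\begin{proof}
Suppose that $\mathcal T=\cH$. Then $\cH$ lies in even degrees, so $I$ has non-negative coefficients, and $|I(e^{-t})|\le I(e^{-s})$ for $s=\Re t$. Put
$$B=\zeta(\nu+1)^{-1}\limsup_{s\to0^+}s^\nu\log I(e^{-s}).$$
Lemma \ref{growth}, with $s=\epsilon\cos\phi$, gives $B\ge d\cos^{\nu+1}\phi$. Thus $B\ge d/8$ in the first case, and $B\ge3\cos^5(\pi/5)>1$ in the second.

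For $\nu=2$, the algebra $\mathcal T$ has $w-1$ generators of weight $w$ for each $w\ge2$. Hence
$$\log I(e^{-s})\le-\sum_{w\ge2}(w-1)\log(1-e^{-ws})=\sum_{n\ge1}\frac1{n(e^{ns}-1)^2}\le\frac{\zeta(3)}{s^2}.$$
So $B\le1$, which is a contradiction if $d>8$.

There remain $\mathfrak{su}(3)$ with $\nu=2$ and $\mathfrak{su}(2)$ with $\nu=4$. In both cases $B\ge1$. Since $x^\nu a(x)$ is bounded for $x>0$ and tends to $1$ at $0$, formula (\ref{molien}) gives
$$\zeta(\nu+1)\,B\le\max_{g\in G}\ \sum_{n\ge1}\frac{-\chi(g^n)}{n^{\nu+1}}.$$
For these algebras $\chi=|\tr|^2-1\ge-1$. We cannot have $\chi(g^n)=-1$ for all $n$, because the powers of $g$ accumulate at $1$. Hence $B<1$, again a contradiction.
\end{proof}

By Hochschild and Serre, $H^*(\g[u])=H^*(\g)\otimes\cH$, weight by weight. For a polynomial algebra in two variables, the classes attached to cyclic homology in \cite{Fe}, \cite{Te} are the generators of $H^*(\g)$ and of $\mathcal T$. So Theorem \ref{feigin} disproves Feigin's conjecture for this algebra. We now return to gauge groups.

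\begin{theorem}\label{exotic}
Let $G$ be simple and $\dim X\ge2$. Then $\tau$ is not injective. If $G$ has rank at least two, or if $\dim X\ge4$, then $\tau$ is not surjective.
\end{theorem}

\begin{proof}
Let $P_1$ be the quadratic generator. Let $c$ be the current which evaluates a $2$-form on two independent tangent vectors at a point. It defines a non-zero generator of $\cM$ of degree $2$. The cocycle $c(\Phi_1)$ is a quadratic expression in $2d$ one-forms on the simplex, namely the components of $\sum dt_j\,g_jd_Xg_j^{-1}$ on these two vectors. So its $(d+1)$-st power is zero, and $\tau$ is not injective.

Next choose $\nu$ as in Theorem \ref{feigin}, and a class $\alpha\in\cH$ of some weight $w$ which is not in $\mathcal T$. Embed a small $\nu$-dimensional disc in $X$, and extend its coordinates to smooth functions $u_1,\dots,u_\nu$ on $X$. This gives a homomorphism $\iota:\g[u]\to\fL$. Let $J$ be the group of $w$-jets at $0$ of maps $\R^\nu\to G$, with Lie algebra $\mathfrak j$. Restriction to the disc gives a homomorphism $\cG\to J$, and the composite $\g[u]\to\fL\to\mathfrak j$ is the natural projection.

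The class $\alpha$ comes from $H^*(\mathfrak j,\g)$. Since $G$ is a maximal compact subgroup of $J$, van Est's theorem \cite{vE} shows that the image of this class in $H^*(\mathfrak j)$ is the derivative of a class in $\Hd^*(J,\C)$. Pull the latter back to $\cG$. We obtain a class in $\Hd^*(\cG,\C)$ whose derivative restricts under $\iota$ to $\alpha$.

On the other hand, the derivative of any class in the image of $\tau$ has the form $\lambda(\beta,\dots,\beta)$, with $\lambda\in\hS(E')$. On $\iota(\g[u])$ only $\beta_1$ is non-zero. Indeed, for $\nu=2$ a product of three of the forms $du_j$ vanishes, and for $\nu=4$ there is no other $P_i$. So each weight component of $\iota^*\lambda(\beta,\dots,\beta)$ lies in $\mathcal T$. As $\cH$ injects into $H^*(\g[u])$, the class we have constructed is not in the image of $\tau$.
\end{proof}

Together with Proposition \ref{loop} and the vanishing of $\Hd^n(G,\C)$ for $n>0$, this shows that, for $G$ simple and simply connected and $X$ connected, $\tau$ is an isomorphism if and only if $\dim X\le1$.

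Two questions remain. We do not know whether $\tau$ is surjective for $G=SU(2)$ and $X$ of dimension $2$ or $3$. We also do not know whether the kernel of $H^*(B\cG)\to\Hd^*(\cG,\C)$ is always the ideal generated by $W^-$. Theorem \ref{hodge} proves this modulo decomposables for all $G$ and $X$, and \S3 proves it in full for loop groups and in the range of Theorem \ref{stable}.

\renewcommand{\refname}{\normalsize REFERENCES}
\end{document}
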